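\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\CC}{\mathbf C}
\newcommand{\PP}{\mathbf P}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cU}{\mathcal U}
\renewcommand{\subset}{\subseteq}
\renewcommand{\supset}{\supseteq}

\begin{document}

\title{Branching rules for Specht modules of $\Gamma$-free diagrams}
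\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the branching sets of every $\Gamma$-freeable diagram, over any field. The restriction of its Specht module from $\Sym_n$ to $\Sym_{n-1}$ is filtered by modules indexed by the maximal rectangles, and the Specht module left after deleting a box is filtered by the modules whose rectangles contain that box. Hence a set of boxes is a branching set exactly when it meets each maximal rectangle once. We also show that the generalized Garnir relations give a presentation. This extends a theorem of Liu on completely branching diagrams to the largest possible class closed under induced subdiagrams. As an application, deciding whether a $\Gamma$-freeable diagram has a branching set is NP-complete.
\end{abstract}

\maketitle

\section{Introduction}

When an irreducible complex representation $S^\lambda$ of $\Sym_n$ is restricted to $\Sym_{n-1}$, it splits into one summand for each corner of $\lambda$. The construction of $S^\lambda$ from a Young symmetrizer makes sense for any diagram $D$ of $n$ boxes, so one can ask which sets $B\subset D$ satisfy
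\[\Res^{\Sym_n}_{\Sym_{n-1}} S^D \cong \bigoplus_{b \in B} S^{D \setminus b}. \tag{$*$}\label{eq-branch}\]
Such sets were found by Reiner and Shimozono for northwest diagrams \cite{RS} and by Liu for forests \cite{LiuForest}.

The most general result is due to Liu \cite{Liu}, who works with sets $B$ satisfying a triangularity condition (\emph{special transversals}). He shows that \eqref{eq-branch} forces $B$ to meet every maximal rectangle of $D$ exactly once. His main theorem gives the converse under a recursive hypothesis: each $D\setminus b$ must \emph{branch completely}, that is, have a branching rule whose terms again have branching rules, and so on. It also presents the Specht modules of completely branching diagrams by \emph{generalized Garnir relations}. These diagrams form a proper subclass of the \emph{$\Gamma$-freeable} diagrams, those whose bipartite graph has no induced cycle of length six or more.

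We remove the recursive hypothesis for all $\Gamma$-freeable diagrams. Our main result, Theorem~\ref{thm-main}, attaches a nonzero $\Sym_{n-1}$-module $M_P$ to each maximal rectangle $P$ of such a diagram. Over $\CC$, it says that
\[\Res^{\Sym_n}_{\Sym_{n-1}} S^D\cong\bigoplus_P M_P \qquad\text{and}\qquad S^{D\setminus b}\cong\bigoplus_{P\ni b}M_P\quad\text{for every box } b\in D.\]
The same holds over any field, with filtrations in place of direct sums. The condition on maximal rectangles is therefore both necessary and sufficient, even when the diagrams $D\setminus b$ are not $\Gamma$-freeable. Diagrams with no branching set still have a signed branching rule. The Garnir presentation also extends to all $\Gamma$-freeable diagrams and all fields. Neither the criterion nor the presentation holds on any larger class closed under induced subdiagrams (Corollary~\ref{cor-sharp}).

The criterion makes it easy to test a given $B$, but we show that deciding whether a suitable $B$ exists is NP-complete (Theorem~\ref{thm-np}). Liu also asks for an intrinsic description of the completely branching diagrams. We do not obtain one, but we show that even among $\Gamma$-freeable diagrams it cannot consist of finitely many excluded subdiagrams.

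Induction on the number of boxes is not available here, because deleting a box can create a long induced cycle. Instead we realize products of minors as sections of a line bundle. This approach is due to Magyar \cite{Magyar}, who proved a Borel--Weil theorem for northwest diagrams by Frobenius splitting; see \cite{KM} for diagrams with three rows. We use an elementary vanishing theorem on towers of $\PP^1$-bundles. The bundles in it are modeled on the tilting modules in Watanabe's work on Kra\'skiewicz--Pragacz modules \cite{Watanabe}. A different recursion, for the characters of certain flagged Schur modules, appears in \cite{Anderson}.

Section~2 fixes notation. In \S3 we prove the vanishing theorem and draw its consequences for Specht modules. The main theorem and its applications are in \S4, and \S5 lists what remains open.

\section{Preliminaries}

Throughout, $\Bbbk$ is a field and $[n]=\{1,\dots,n\}$.

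\subsection{Specht modules}
A \emph{diagram} is a finite set $D$ of boxes $(i,j)$ in a grid. Let $n=|D|\geq1$, let $I=[r]$ and $J$ index the nonempty rows and columns, and put $C_j=\{i\mid (i,j)\in D\}$. We identify $D$ with the bipartite graph on $I\sqcup J$ whose edges are the boxes. An \emph{induced subdiagram} is an induced subgraph, and $D^t$ is the transposed diagram.

A \emph{tableau} is a bijection $T\colon D\to[n]$. Given indeterminates $x_{ai}$, write $\Delta_{S,C}=\det(x_{ai})_{a\in S,\,i\in C}$ and
\[e_T=\prod_{j\in J}\det\big(x_{T(i',j),\,i}\big)_{i',i\in C_j}.\]
The \emph{Specht module} $S^D$ is the $\Bbbk$-span of the $e_T$, with $\Sym_n$ acting on the first subscript. This agrees with the definition by Young symmetrizers: monomials are row tabloids, and $e_T$ is the polytabloid of $T$.

We need a description that treats rows and columns alike. A \emph{row function} is a map $\rho\colon[n]\to I$ that takes each value $i$ as often as row $i$ has boxes. \emph{Column functions} $\kappa\colon[n]\to J$ are defined similarly. Fix a numbering of the boxes, so that bijections between $[n]$ and $D$ have signs. Let $\epsilon(\rho,\kappa)$ be the sign of $a\mapsto(\rho(a),\kappa(a))$ if this is a bijection onto $D$, and $0$ otherwise. If $T$ has column function $\kappa$, then $e_T=\sgn(T)e_\kappa$, where
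\[e_\kappa=\sum_\rho\epsilon(\rho,\kappa)\prod_{a=1}^n x_{a,\rho(a)}.\]
Thus $S^D$ is the column space of the matrix $\epsilon$, and $S^{D^t}$ is its row space.

\subsection{Branching}
Every $f\in S^D$ can be written uniquely as $f=\sum_i x_{ni}f_i$, with each $f_i$ free of the label $n$. For $Q\subset I$ and $j\in J$, define $\Sym_{n-1}$-submodules
\begin{align*}
F(Q)&=\{f\in S^D\mid f_i=0\text{ for all }i\notin Q\},\\
K_j&=\operatorname{span}\{e_T\mid T\text{ has the label $n$ in column }j\}.
\end{align*}
Laplace expansion shows that $K_j\subset F(C_j)$. It also shows that $f\mapsto f_i$ maps $K_j$ onto $S^{D\setminus b}$ whenever $b=(i,j)\in D$.

A set $B\subset D$ is a \emph{special transversal} if its boxes can be listed as $b_p=(i_p,j_p)$ so that $(i_p,j_q)\notin D$ for $p<q$. In that case $f\mapsto f_{i_p}$ maps $\sum_{q\ge p}K_{j_q}$ onto $S^{D\setminus b_p}$ and kills $\sum_{q>p}K_{j_q}$; this is \cite[Proposition~3.2]{Liu}. Hence $\dim S^D\geq\sum_{b\in B}\dim S^{D\setminus b}$.

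\begin{defn}
A \emph{branching set} of $D$ is a special transversal $B$ for which equality holds. The diagram $D$ \emph{branches completely} if it is empty, or if it has a branching set $B$ such that $D\setminus b$ branches completely for every $b\in B$.
\end{defn}

For a branching set, the sums above filter $\Res S^D$ with quotients $S^{D\setminus b}$. Over $\CC$ this amounts to \eqref{eq-branch}, so the definitions agree with those of \cite{Liu}.

A \emph{rectangle} is a nonempty subset of $D$ of the form $Q\times Q'$. An \emph{exact hitting set} is a subset of $D$ with exactly one box in each maximal rectangle. A diagram is \emph{$\Gamma$-free} if, whenever $i<i'$ and $j<j'$, the boxes $(i,j)$, $(i,j')$, $(i',j)$ lie in it only if $(i',j')$ does. It is \emph{$\Gamma$-freeable} if it becomes $\Gamma$-free after permuting rows and columns. This happens exactly when its graph has no induced cycle of length at least six \cite{AF,HKS}. The class is closed under transposition.

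\begin{thm}[{\cite[Theorem~4.5 and Proposition~4.10]{Liu}}]\label{thm-liu}
Let $\Bbbk=\CC$, and let $B\subset D$ be a special transversal such that each $D\setminus b$, $b\in B$, branches completely. Then $B$ is a branching set if and only if it is an exact hitting set. If $D$ branches completely, then $D$ is $\Gamma$-freeable, and the one-column and generalized Garnir relations generate all relations in $S^D$.
\end{thm}

When $D$ is $\Gamma$-freeable, we number its rows in the reverse of a $\Gamma$-free order, unless stated otherwise. This gives the following property:
\[\text{for each $i$, the sets $C_j\cap[i]$ with $i\in C_j$ form a chain.}\tag{N}\label{eq-nest}\]

\subsection{Garnir relations}
The \emph{one-column relations} say that permuting the labels within columns multiplies $e_T$ by the sign of the permutation. Modulo these, a relation among the $e_T$ is a vector in the kernel of $\epsilon$.

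Choose $m\ge1$ and distinct columns $j_1,\dots,j_{m+1}$, and let $c=|C_{j_1}\cap\dots\cap C_{j_{m+1}}|$. Choose disjoint sets of boxes $A_1,\dots,A_m$, with $A_p$ contained in columns $j_p$ and $j_{p+1}$, such that
\begin{equation}\label{eq-size}
\sum_{p=1}^m|A_p|>\sum_{p=1}^{m+1}|C_{j_p}|-c.
\end{equation}
For a tableau $T$, Liu's \emph{generalized Garnir relation} is $\sum_\pi\sgn(\pi)e_{T\pi}=0$. Here $\pi$ runs over left coset representatives in $\Sym_{A_1}\times\dots\times\Sym_{A_m}$ for the subgroup preserving columns. Equivalently, $\sum e_\kappa=0$, where the sum is over the distinct column functions obtained from that of $T$ by permuting labels within each set $T(A_p)$.

\section{Specht modules}

The conclusions of this section that we use later are statements about ranks of integer matrices, so we may assume here that $\Bbbk$ is algebraically closed. Let $N=n+1$ and $V=\Bbbk^N$, and regard $x_i=(x_{1i},\dots,x_{Ni})$ as a vector in $V$. We also write $V$ for the corresponding trivial bundle, and we omit pullbacks from the notation.

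\subsection{A vanishing theorem}

\begin{defn}
Let $\cU$ be a set of subbundles of $V$ on a smooth irreducible projective variety $X$. A \emph{quotient product} is a finite tensor product of bundles $\ext^p(V/U)$ with $U\in\cU$. A \emph{test bundle} is a quotient product tensored with a single bundle $\ext^mU$, where $U\in\cU$ and $m\ge0$. The pair $(X,\cU)$ is \emph{acyclic} if no test bundle has higher cohomology.
\end{defn}

Suppose that $\cU$ contains a complete flag $0=U_0\subset U_1\subset\dots\subset U_N=V$. Let $X'\to X$ parametrize the complete flags $W_1\subset\dots\subset W_N=V$ with $U_{k-1}\subset W_k$ for all $k$. Put
\[\lambda_k=U_k/U_{k-1},\qquad \ell_k=W_k/U_{k-1},\]
so that $\ell_N=\lambda_N$. Choosing $W_{N-1},\dots,W_1$ in turn exhibits $X'$ as a tower of $\PP^1$-bundles. At the stage where $W_k$ is chosen, $\ell_k$ is the tautological line in the middle term of
\begin{equation}\label{eq-rank2}
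0\to\lambda_k\to W_{k+1}/U_{k-1}\to\ell_{k+1}\to0.
\end{equation}

\begin{prop}\label{prop-step}
If $(X,\cU)$ is acyclic, then so is $(X',\cU\cup\{W_1,\dots,W_N\})$.
\end{prop}
\begin{proof}
Let $\cE$ denote an arbitrary test bundle on $X$. Each $\lambda_k$ is the kernel of $V/U_{k-1}\to V/U_k$, and $\cE\otimes V/U_k$ is again a test bundle. Induction on $t$ therefore gives
\begin{equation}\label{eq-lambda}
H^q(X,\cE\otimes\lambda_{k_1}\otimes\dots\otimes\lambda_{k_t})=0\qquad\text{for }q>t.
\end{equation}

Next let $\mu$ be a monomial of degree $s\geq0$ in $\ell_1,\dots,\ell_N$. We claim that
\begin{equation}\label{eq-ell}
H^q(X',\cE\otimes\mu)=0\qquad\text{for }q\geq\max(s,1).
\end{equation}
For $s=0$ this is the hypothesis. Otherwise let $\ell_k$ be the first factor occurring in $\mu$, and push forward down the tower. Forgetting $W_1,\dots,W_{k-1}$ does not change the cohomology. When $W_h$ is forgotten, a power $\ell_h^p$ with $p\geq1$ has only a first direct image. By \eqref{eq-rank2} and relative duality, this direct image is filtered by the line bundles $\lambda_h^a\ell_{h+1}^{p-a}$ with $1\le a\le p-1$. In particular, the exponent of $\ell_{h+1}$ is again positive. After $N-k$ such steps, it suffices to show that
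\[H^{q-(N-k)}(X,\cE\otimes\lambda_k^{a_k}\cdots\lambda_N^{a_N})=0\]
whenever $a_k,\dots,a_N$ are positive and sum to $s$. The product $\lambda_k\cdots\lambda_N=\det(V/U_{k-1})$ can be absorbed into $\cE$. This leaves $s-(N-k)-1$ factors, so \eqref{eq-lambda} applies when $q\geq s$. This proves \eqref{eq-ell}.

Finally, let $\cE'$ be a test bundle on $X'$. Replace each factor $\ext^p(V/W_k)$ by its Koszul resolution
\[\cdots\to\ell_k^2\otimes\ext^{p-2}(V/U_{k-1})\to\ell_k\otimes\ext^{p-1}(V/U_{k-1})\to\ext^p(V/U_{k-1}).\]
If the remaining factor is $\ext^mW_k$, it is an extension of $\ell_k\otimes\ext^{m-1}U_{k-1}$ by $\ext^mU_{k-1}$. We obtain a finite left resolution of $\cE'$ whose $t$th term is filtered by bundles $\cE\otimes\mu$ with $\deg\mu\le t+1$. By \eqref{eq-ell}, that term has no cohomology in degrees above $t$. Hence $\cE'$ has no higher cohomology.
\end{proof}

\begin{cor}\label{cor-onto}
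Let $(X,\cU)$ be acyclic, let $\cG$ be a quotient product, and let $U\in\cU$. Then the map $\ext^pV^*\otimes H^0(X,\cG)\to H^0(X,\ext^pU^*\otimes\cG)$ is surjective for every $p$.
\end{cor}
\begin{proof}
Let $U$ have rank $c$. The kernel of $\ext^pV^*\to\ext^pU^*$ is filtered by the bundles
\[\ext^{p-s}U^*\otimes\ext^s(V/U)^*\cong\ext^{c-p+s}U\otimes\ext^{N-c-s}(V/U),\qquad 1\le s\le p.\]
Tensoring these with $\cG$ gives test bundles, which have no $H^1$.
\end{proof}

\subsection{Products of minors}\label{sec-tower}
Let $D$ be $\Gamma$-freeable. We build a variety by adding the rows one at a time. The underlying families of sets are of the kind that occur in the study of maximal totally balanced matrices \cite{Anstee}.

Let $u_1,\dots,u_N$ be the standard basis of $V$. For $0\le i\le r$, we construct a variety $Z_i$, a family $\cA_i$ of subsets of $\{u_1,\dots,u_N\}\sqcup[i]$, and subbundles $V_A\subset V$ of rank $|A|$ for $A\in\cA_i$. They will have the following properties.
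\begin{enumerate}[(i)]
\item Each set $C_j\cap[i]$ lies in $\cA_i$, and $A\subset A'$ implies $V_A\subset V_{A'}$.
\item Each chain in $\cA_i$ extends to a chain $A_0\subset\dots\subset A_{N-1}$ in $\cA_i$ with $|A_k|=k$.
\item There is a dominant rational map $V^i\dashrightarrow Z_i$ such that, at the image of $(x_1,\dots,x_i)$, each $V_A$ is spanned by the vectors indexed by $A$.
\end{enumerate}

Let $Z_0$ be a point, and let $\cA_0$ consist of the sets $\{u_1,\dots,u_k\}$ with $0\le k<N$. For $i\geq1$, use \eqref{eq-nest} and (ii) to choose a chain $A_0\subset\dots\subset A_{N-1}$ in $\cA_{i-1}$ containing every $C_j\cap[i-1]$ with $i\in C_j$. Let $Z_i=Z_{i-1}'$ be the tower defined by the flag $U_k=V_{A_k}$. Form $\cA_i$ by adjoining the sets $A_{k-1}\cup\{i\}$ for $1\le k<N$, with bundles $W_k$.

Property (i) is preserved, since $r<N$. For (ii), suppose that $A_k\cup\{i\}$ is the smallest member of a chain that contains $i$. The earlier members lie in $A_k$. Complete them to a saturated chain in $\cA_{i-1}$ ending at $A_k$, and continue with $A_k\cup\{i\},A_{k+1}\cup\{i\},\dots$. For (iii), note that $W_k=U_{k-1}+W_1$ on the dense open set where $W_1\not\subset U_{N-1}$.

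Put $Z=Z_r$. By Proposition~\ref{prop-step}, $Z$ is acyclic for the bundles $V_A$ and $V$. Let
\[L=\bigotimes_{j\in J}\det V_{C_j}^*.\]
Evaluating on $\bigotimes_j\bigwedge_{i\in C_j}x_i$ turns a section of $L$ into a rational function of $x_1,\dots,x_r$. It turns a section of $L\otimes V$ into a $V$-valued function. By (iii), the function determines the section.

The standard basis of $\ext^{|C|}V^*$ gives the sections $\Delta_{S,C}$ of $\det V_C^*$. The standard basis of $\ext^{|C|-1}V^*$ gives sections of $\ext^{|C|-1}V_C^*\cong V_C\otimes\det V_C^*$, namely
\[\omega_{S,C}=\sum_{i\in C}\pm\Delta_{S,C\setminus i}\,x_i,\qquad |S|=|C|-1,\]
with the signs of a Laplace expansion. Since $\det V_C^*\cong\det(V/V_C)$ is a quotient product, we may apply Corollary~\ref{cor-onto} one column at a time. This gives the following.

\begin{prop}\label{prop-sections}
The space $H^0(Z,L)$ is spanned by the products $\prod_j\Delta_{S_j,C_j}$. For each column $j$, the space $H^0(Z,L\otimes V_{C_j})$ is spanned by the products $\omega_{S_j,C_j}\prod_{j'\ne j}\Delta_{S_{j'},C_{j'}}$.
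\end{prop}

\subsection{The position of the last label}
The next proposition is the main input to the branching rule.

\begin{prop}\label{prop-support}
Let $D$ be $\Gamma$-freeable.
\begin{enumerate}[(a)]
\item For each column $j$, we have $F(C_j)=K_j$.
\item For each row $i$, we have $F(I\setminus i)=\sum_{j:\,i\notin C_j}K_j$.
\end{enumerate}
\end{prop}
\begin{proof}
For $f\in S^D$, put $\vec f=\sum_if_ix_i$. This determines $f$, because $x_1,\dots,x_r$ are generically independent. If $T$ has $n$ in column $j$, then $\vec e_T$ is, up to sign, one of the spanning products for $H^0(Z,L\otimes V_{C_j})$. The products arising in this way are those whose sets $S_{j'}$, $j'\in J$, partition $[n-1]$. In particular, $\vec f$ is a section of $L\otimes V$ for every $f\in S^D$.

Suppose that $f\in F(C_j)$. Then $\vec f$ lies in the subbundle $L\otimes V_{C_j}$ on a dense open set, hence everywhere. By Proposition~\ref{prop-sections}, it is a linear combination of the spanning products for column $j$. Compare the coefficients of $x_1,\dots,x_r$, and grade polynomials by their degree in each label $a$. Each $f_i$ has degree one in the labels $1,\dots,n-1$ and degree zero in the others. We may therefore discard the products whose sets do not partition $[n-1]$. Thus $f\in K_j$, which proves (a).

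We deduce (b) by transposition. For $I'\subset I$ and $J'\subset J$, let $\rk(I',J')$ be the rank of the submatrix of $\epsilon$ with $\rho(n)\in I'$ and $\kappa(n)\in J'$. Then
\[\dim\sum_{j\in J'}K_j=\rk(I,J'),\qquad \dim F(Q)=\rk(I,J)-\rk(I\setminus Q,J).\]
Let $J'=\{j\mid i\notin C_j\}$. Part (a), applied to column $i$ of $D^t$, says that
\[\rk(I,J)-\rk(I,J')=\rk(\{i\},J).\]
So the two sides of (b) have the same dimension, and the right side is contained in the left.
\end{proof}

\subsection{Generalized Garnir relations}
Let $D$ be any diagram. For $Q\subset I$, let $d(Q)$ be the number of columns containing $Q$. Let $\widehat S^D$ consist of the linear combinations $f$ of the monomials $\prod_ax_{a,\rho(a)}$ that satisfy the following condition: for every $Q$ with $|Q|\geq2$, the polynomial $f$ has multiplicity at least $d(Q)$ at each point where the vectors $x_i$, $i\in Q$, are dependent. A minor $\Delta_{S,C}$ with $C\supset Q$ vanishes at such points, so $S^D\subset\widehat S^D$.

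The next result is an analogue of James's kernel intersection theorem \cite{James}. Compare also the primary decompositions of products of determinantal ideals in \cite{BC}.

\begin{prop}\label{prop-order}
If $D$ is $\Gamma$-freeable, then $S^D=\widehat S^D$.
\end{prop}
\begin{proof}
Let row $i$ have $r_i$ boxes. An element $f\in\widehat S^D$ defines a section of $L_0=\bigotimes_i(V_{\{i\}}^*)^{r_i}$ on $Z$. The wedge maps $\bigotimes_{i\in C_j}V_{\{i\}}\to\det V_{C_j}$ give a map $L\to L_0$, whose divisor we now compute.

Use the notation of the $i$th step of \S\ref{sec-tower}. By \eqref{eq-rank2}, the map $\ell_h\to\ell_{h+1}$ vanishes simply along the divisor $\delta_{ih}=\{W_h=U_h\}$. These are distinct prime divisors on $Z$. If $i\in C_j$ and $|C_j\cap[i]|=k$, then the map
\[V_{\{i\}}\to V_{C_j\cap[i]}/V_{C_j\cap[i-1]}\]
is the composite $\ell_1\to\dots\to\ell_k$. The wedge map for column $j$ is the product of these maps over $i\in C_j$. Hence $L=L_0(-\sum m_{ih}\delta_{ih})$, where $m_{ih}$ counts the columns with $i\in C_j$ and $|C_j\cap[i-1]|\geq h$.

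Suppose $m_{ih}>0$. Each column counted contains $Q=A_h\cup\{i\}$, so $Q\subset I$ and $m_{ih}\le d(Q)$. On $\delta_{ih}$, the $h+1$ lines $V_{\{i'\}}$ with $i'\in Q$ all lie in $U_h$, which has rank $h$. Thus $f$ has multiplicity at least $m_{ih}$ at every point of $\delta_{ih}$. It follows that $f$ is a section of $L$. By Proposition~\ref{prop-sections}, it is a combination of products of minors. Keeping the terms of degree one in each of the labels $1,\dots,n$ shows that $f\in S^D$.
\end{proof}

\begin{prop}\label{prop-garnir}
For any diagram $D$, the generalized Garnir relations hold in $S^D$. Together with the one-column relations, they generate all relations if and only if $S^{D^t}=\widehat S^{D^t}$.
\end{prop}
\begin{proof}
Identify a vector $(g_\kappa)$ with the polynomial $g=\sum_\kappa g_\kappa\prod_ay_{a,\kappa(a)}$ in vectors $y_j\in V$. The orthogonal complement of $\ker\epsilon$ is the row space $S^{D^t}$. So it suffices to show that the orthogonal complement of the Garnir relations is $\widehat S^{D^t}$.

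Fix columns $j_1,\dots,j_{m+1}$ with $c$ common rows, and substitute
\[y_{j_p}=w_{p-1}+w_p+z_p\qquad(1\le p\le m+1),\]
where $w_0=w_{m+1}=0$ and the other $w_p$ and $z_p$ are new vector variables. A monomial in the result assigns each label to some $w_p$, some $z_p$, or one of the remaining $y_j$. Its coefficient is the sum of $g_\kappa$ over the column functions compatible with this assignment.

Let $\Lambda_p$ be the set of labels assigned to $w_p$. A compatible $\kappa$ sends $\Lambda_p$ into $\{j_p,j_{p+1}\}$ and is prescribed on the other labels. The column lengths determine, successively for $p=1,2,\dots$, how many elements of $\Lambda_p$ go to $j_p$. Hence the compatible functions, if there are any, form one orbit under permutations within the sets $\Lambda_p$. The coefficient is then the pairing of $g$ with the Garnir sum for which $T(A_p)=\Lambda_p$, and every such sum occurs. Condition \eqref{eq-size} says precisely that the monomial has degree less than $c$ in the $z_p$.

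Thus $g$ is orthogonal to the Garnir relations on these columns if and only if it has multiplicity at least $c$ along the subspace $\sum_p(-1)^py_{j_p}=0$. Since $g$ is homogeneous in each $y_j$, the signs may be replaced by any nonzero scalars. The union of the resulting subspaces is dense in the locus where $y_{j_1},\dots,y_{j_{m+1}}$ are dependent, and having multiplicity at least $c$ is a closed condition. These are the conditions that define $\widehat S^{D^t}$.
\end{proof}

\section{Branching}

\subsection{Maximal rectangles}
In this subsection $D$ is $\Gamma$-freeable. A maximal rectangle $P$ is determined by its set of rows $Q_P$, and it meets column $j$ exactly when $Q_P\subset C_j$. The sets $Q_P$ are the nonempty intersections of one or more columns. Order the maximal rectangles by inclusion of these sets.

\begin{defn}
For a maximal rectangle $P$, let $F_P=F(Q_P)$, let $F_{<P}=\sum_{P'<P}F_{P'}$, and let
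\[M_P=F_P/F_{<P}.\]
For an order ideal $\cI$ of maximal rectangles, let $F_\cI=\sum_{P\in\cI}F_P$.
\end{defn}

The following proof uses the standard fact that an acyclic hypergraph has an ear.

\begin{prop}\label{prop-distributive}
For order ideals $\cI$ and $\cJ$, we have $F_\cI\cap F_\cJ=F_{\cI\cap\cJ}$. If $\cJ\subset\cI$, then $F_\cI/F_\cJ$ has a filtration with quotients $M_P$, $P\in\cI\setminus\cJ$.
\end{prop}
\begin{proof}
Choose a vector space complement $N_P$ to $F_{<P}$ in $F_P$, so that $F_\cI=\sum_{P\in\cI}N_P$. We show that the sum of all the $N_P$ is direct. The first statement follows at once, and the second follows by adding the elements of $\cI\setminus\cJ$ one at a time in a linear extension.

Suppose that $\sum f_P=0$, with $f_P\in N_P$ not all zero. Let $P_1,\dots,P_s$ be the maximal elements among the $P$ with $f_P\ne0$, and let $Q_1,\dots,Q_s$ be their row sets. We claim that, after renumbering, the set
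\[Q=Q_1\cap(Q_2\cup\dots\cup Q_s)\]
is empty or equals $Q_1\cap Q_2$. This is clear if the sets are pairwise disjoint. Otherwise let $i$ be the largest row lying in two of them, say $Q_1$ and $Q_2$. By \eqref{eq-nest}, we may assume $Q_1\cap[i]\subset Q_2$. Since $Q\subset[i]$, the claim follows. In particular, $Q$ is empty or is the row set of a maximal rectangle below $P_1$.

Now $\sum_{P\le P_1}f_P=-\sum_{P\not\le P_1}f_P$. The left side lies in $F(Q_1)$, and the right side lies in $F(Q_2\cup\dots\cup Q_s)$. So both lie in $F(Q)\subset F_{<P_1}$. This gives $f_{P_1}\in F_{<P_1}$ and hence $f_{P_1}=0$, a contradiction.
\end{proof}

\begin{prop}\label{prop-nonzero}
Every $M_P$ is nonzero.
\end{prop}
\begin{proof}
We may assume that $\Bbbk$ is algebraically closed. Let $Q=Q_P$, and let $P$ have $t=d(Q)$ columns. As in \cite[Proposition~3.14]{Liu}, form a diagram $D'$ by replacing these columns with $C_1',\dots,C_t'$, where $C_s'$ is the set of rows lying in at least $s$ of them. Then $C_t'=Q$. This operation preserves the row lengths and does not decrease any value of $d$. Hence $S^{D'}\subset\widehat S^D=S^D$ by Proposition~\ref{prop-order}. Let $f=e_T$, where $T$ has shape $D'$ and has $n$ in the column $C_t'$. Then $0\neq f\in F_P$. If $|Q|=1$, then $F_{<P}=0$ and we are done.

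Otherwise, let $\Sigma$ be the linear space defined by $\sum_{i\in Q}x_{ai}=0$ for all $a\ne n$. At a general point of $\Sigma$, the minors in $f$ for $C_1',\dots,C_{t-1}'$ vanish simply. The minor for $C_t'$ does not vanish there, and neither do the other minors, whose columns do not contain $Q$. So $f$ has multiplicity exactly $t-1$ at such a point.

Now let $g\in F_{P'}$ with $P'<P$. Then $g$ does not involve $x_{ni}$ for some $i\in Q$. By changing this one coordinate, we can move any point of $\Sigma$ to a point where $\sum_{i'\in Q}x_{i'}=0$. Hence $g$ has multiplicity at least $t$ all along $\Sigma$. It follows that $f\notin F_{<P}$.
\end{proof}

\subsection{The branching rule}
We can now prove the main theorem.

\begin{thm}\label{thm-main}
Let $D$ be a $\Gamma$-freeable diagram with $n$ boxes, and let $\Bbbk$ be any field.
\begin{enumerate}[(a)]
\item The restriction of $S^D$ to $\Sym_{n-1}$ has a filtration whose quotients are the nonzero modules $M_P$, one for each maximal rectangle $P$.
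\item For every box $b\in D$, the module $S^{D\setminus b}$ has a filtration whose quotients are the $M_P$ with $b\in P$.
\item A subset of $D$ is a branching set if and only if it is an exact hitting set.
\item The one-column and generalized Garnir relations generate all relations in $S^D$.
\end{enumerate}
\end{thm}
\begin{proof}
We have $S^D=\sum_jK_j\subset\sum_PF_P$, so (a) follows from Propositions~\ref{prop-distributive} and~\ref{prop-nonzero}.

For (b), let $b=(i,j)$, and consider the order ideals
\[\cI=\{P\mid Q_P\subset C_j\},\qquad \cJ=\{P\mid i\notin Q_P\}.\]
Their maximal elements have columns as row sets: $C_j$ for $\cI$, and columns avoiding $i$ for $\cJ$. Proposition~\ref{prop-support} therefore gives $K_j=F_\cI$ and $F(I\setminus i)=F_\cJ$. The map $f\mapsto f_i$ sends $K_j$ onto $S^{D\setminus b}$ with kernel $K_j\cap F(I\setminus i)$. By Proposition~\ref{prop-distributive}, we get
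\[S^{D\setminus b}\cong F_\cI/F_{\cI\cap\cJ}.\]
Since $\cI\setminus\cJ$ is the set of maximal rectangles containing $b$, this proves (b).

By (a) and (b), any $B\subset D$ satisfies
\[\dim S^D-\sum_{b\in B}\dim S^{D\setminus b}=\sum_P\big(1-|B\cap P|\big)\dim M_P.\]
A special transversal meets each rectangle at most once. Since the $M_P$ are nonzero, it is a branching set exactly when it meets every maximal rectangle. Moreover, every exact hitting set of a $\Gamma$-freeable diagram is a special transversal \cite[Proposition~4.11]{Liu}. This proves (c).

Part (d) follows from Proposition~\ref{prop-garnir} and Proposition~\ref{prop-order} applied to $D^t$.
\end{proof}

Parts (a) and (b) give a rule even when there is no branching set.

\begin{cor}\label{cor-signed}
Let $D$ be $\Gamma$-freeable. There are integers $a_b$, $b\in D$, with $\sum_{b\in P}a_b=1$ for every maximal rectangle $P$. For any such integers,
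\[[\Res^{\Sym_n}_{\Sym_{n-1}}S^D]=\sum_{b\in D}a_b\,[S^{D\setminus b}]\]
in the Grothendieck group of $\Bbbk[\Sym_{n-1}]$-modules.
\end{cor}
\begin{proof}
The formula is immediate from Theorem~\ref{thm-main}. For existence, put $D$ in $\Gamma$-free order. If a maximal rectangle $P$ has northwest corner $b_P=(i,j)$, then
\begin{equation}\label{eq-corner}
P=\{i'\ge i\mid(i',j)\in D\}\times\{j'\geq j\mid(i,j')\in D\},
\end{equation}
because the right side is a rectangle containing $P$. So distinct maximal rectangles have distinct corners. Set $a_b=0$ away from these corners. The equation for $P$ then determines $a_{b_P}$ from the values at corners further southeast.
\end{proof}

In the examples, vertices named $v$ are rows and vertices named $w$ are columns. The \emph{star} at a vertex is the set of edges containing it. To \emph{attach a square} along an edge $vw$ is to add two new vertices $v',w'$ and the edges $vw'$, $v'w'$, $v'w$. This preserves $\Gamma$-freeability. The only new rectangle with at least two rows and two columns is the square itself.

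\begin{ex}
Attach a square along each edge $v_iw_j$ of $K_{2,2}$, with new vertices $v_{ij}'$ and $w_{ij}'$. This is the diagram used in \cite[\S4.5]{Liu} to show that $\Gamma$-freeable diagrams need not branch completely. Its maximal rectangles are the five squares and the stars at $v_1,v_2,w_1,w_2$. By Theorem~\ref{thm-main}, it has the branching set
\[\{v_1w_1,\ v_{12}'w_2,\ v_2w_{21}',\ v_{22}'w_{22}'\}.\]
Deleting $v_1w_1$ creates an induced $6$-cycle, so Theorem~\ref{thm-liu} does not apply.
\end{ex}

\begin{ex}\label{ex-three}
Attach squares to $K_{3,3}$ along $v_1w_1$, $v_2w_2$, and $v_3w_3$. The maximal rectangles are $K_{3,3}$, the three squares, and the six stars at the $v_i$ and $w_i$. An exact hitting set has one edge in $K_{3,3}$, and this edge must touch $v_i$ or $w_i$ for every $i$. Indeed, otherwise the two stars force both $v_iw_i'$ and $v_i'w_i$ into the set, and these lie in one square. No edge touches all three pairs, so there is no branching set. Nevertheless, over $\CC$, Corollary~\ref{cor-signed} gives
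\[\Res S^D\oplus S^{D\setminus v_3'w_3'}\cong\bigoplus_b S^{D\setminus b},\qquad b\in\{v_1w_2,\ v_1'w_1,\ v_2w_2',\ v_3w_3',\ v_3'w_3\}.\]
\end{ex}

\subsection{Cycles}
We now show that Theorem~\ref{thm-main} is sharp. Parts (b) and (c) below extend the counterexamples in \cite[Remarks~3.4 and~4.2]{Liu}, which are built on a $6$-cycle.

\begin{prop}\label{prop-cycle}
Let $\Bbbk=\CC$, and let $E$ be a cycle of length $2k\geq6$.
\begin{enumerate}[(a)]
\item The one-column and generalized Garnir relations do not generate all relations in $S^E$.
\item A perfect matching of $E$ is an exact hitting set for which \eqref{eq-branch} fails.
\item Let $E^+$ be $E$ with a pendant edge added at each vertex. The pendant edges form a special transversal and an exact hitting set of $E^+$, but not a branching set.
\end{enumerate}
\end{prop}
\begin{proof}
The polynomial $f=\Delta_{[k],[k]}\prod_{i=1}^kx_{k+i,i}$ vanishes whenever two of the $x_i$ are dependent. No column of $E$ has three rows, and no two columns are equal, so $f\in\widehat S^E$. At the all-ones matrix, $f$ has multiplicity $k-1$, whereas every $e_T$ has multiplicity at least $k$. Thus $f\notin S^E$. Since $E^t$ is also a $2k$-cycle, (a) follows from Proposition~\ref{prop-garnir}.

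For the other parts we use two standard facts \cite{James,JP}. First, a Specht module embeds in the permutation module on row tabloids and is a quotient of the signed permutation module on column tabloids. By Young's rule, no constituent has more rows or more columns than the diagram. Second, the Specht module of a ribbon contains exactly one hook, which has as many rows and columns as the ribbon.

The maximal rectangles of $E$ are the stars, so a perfect matching is an exact hitting set. Each $E\setminus b$ is a ribbon with $k$ rows and $k$ columns. The right side of \eqref{eq-branch} therefore contains $S^{(k,1^{k-1})}$ with multiplicity $k$. On the left, this hook can only come from the constituent $(k,2,1^{k-2})$ of $S^E$. Its multiplicity is at most the Kostka number $K_{(k,2,1^{k-2}),(2^k)}=k-1$. This proves (b).

The maximal rectangles of $E^+$ are the stars at the vertices of $E$, so the pendant edges form an exact hitting set. Listing those with one-box rows first shows that they form a special transversal. Deleting one of them leaves $4k-1$ boxes and a total of $4k-1$ nonempty rows and columns. A hook of this size has $4k$ rows and columns in total, so the right side of \eqref{eq-branch} contains no hook. But for $b\in E$, the module $S^{E^+\setminus b}$ is a quotient of the submodule $K_j$ of $\Res S^{E^+}$, where $j$ is the column of $b$. The graph $E^+\setminus b$ is a path with pendant edges, hence a ribbon, so the left side contains a hook.
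\end{proof}

Every diagram that is not $\Gamma$-freeable contains such a cycle as an induced subdiagram. Together with Theorem~\ref{thm-main}, this gives the following.

\begin{cor}\label{cor-sharp}
Over $\CC$, the following conditions on a diagram $D$ are equivalent.
\begin{enumerate}[(a)]
\item $D$ is $\Gamma$-freeable.
\item In each induced subdiagram of $D$, every exact hitting set satisfies \eqref{eq-branch}.
\item For each induced subdiagram $E$ of $D$, the one-column and generalized Garnir relations generate all relations in $S^E$.
\end{enumerate}
\end{cor}

\subsection{Existence of branching sets}
By Theorem~\ref{thm-main}, whether a $\Gamma$-freeable diagram has a branching set is a combinatorial question, independent of the field. Unless $\mathrm{P}=\mathrm{NP}$, it has no efficient answer.

\begin{thm}\label{thm-np}
It is NP-complete to decide whether a $\Gamma$-freeable diagram has a branching set.
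\end{thm}
\begin{proof}
By Theorem~\ref{thm-main}(c), we must decide whether there is an exact hitting set. Given a $\Gamma$-free order, \eqref{eq-corner} lets us list the maximal rectangles in polynomial time. So the problem is in NP.

Beauquier, Nivat, R\'emila, and Robson \cite{BNRR} proved that it is NP-complete to decide whether a finite set $\Phi$ of cells in the plane can be tiled by horizontal bars of length two and vertical bars of length three. After translating its components, we may assume that $\Phi$ lies in a grid $[s]^2$ of polynomial size and avoids the corners $(1,1)$ and $(s,s)$. Order $[s]^2$ coordinatewise. Call an interval $[p,q]$ \emph{admissible} if it is one of these bars and lies in $\Phi$, or if it is a single cell outside $\Phi$.

Let $D_0$ have rows $v_p$ and columns $w_q$ for $p,q\in[s]^2$, with an edge $v_pw_q$ whenever $p\le q$. Listing the rows by decreasing first coordinate and the columns by increasing second coordinate makes $D_0$ $\Gamma$-free. Its maximal rectangles are
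\[P_z=\{v_p\mid p\le z\}\times\{w_q\mid q\geq z\},\qquad z\in[s]^2.\]
Form $D$ from $D_0$ as follows. Add a pendant edge at every vertex. Along each edge $vw$ of $D_0$ whose interval is not admissible, attach a square with new vertices $v',w'$. Then attach a second square along $v'w'$, with new vertices $v'',w''$. The diagram $D$ is $\Gamma$-freeable. Its maximal rectangles are the $P_z$ with $z\neq(1,1),(s,s)$, the attached squares, the stars at the vertices of $D_0$, and the stars at the vertices $v'$ and $w'$.

Let $B$ be an exact hitting set, and suppose it contains an inadmissible edge $vw$. Then it contains no other edge of the first square on $vw$. The stars at $v'$ and $w'$ force $v'w''$ and $v''w'$ into $B$. Both lie in the second square, a contradiction. So the edges of $B\cap D_0$ are admissible. Since $v_pw_q\in P_z$ exactly when $z\in[p,q]$, the corresponding bars tile $\Phi$.

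Conversely, a tiling of $\Phi$ extends to a partition of $[s]^2$ into admissible intervals. The corresponding edges form a matching of $D_0$ that meets each $P_z$ once. Add all the edges $v'w'$, together with the pendant edges at the unmatched vertices of $D_0$. The result is an exact hitting set.
\end{proof}

\subsection{Completely branching diagrams}
Let $\cB$ be the class of diagrams that branch completely over $\CC$. It contains the northwest diagrams and the forests, and it is closed under induced subdiagrams \cite[\S\S4.4--4.5]{Liu}. Liu asks for a natural subclass containing both families. The next proposition supplies one: the northwest diagrams with trees attached.

\begin{prop}\label{prop-leaf}
The class $\cB$ is closed under adding a pendant edge at any vertex.
\end{prop}
\begin{proof}
Let $D\in\cB$, and let $D^+$ be $D$ with a pendant edge $e$ at a vertex $v$, which may be isolated in $D$. Both diagrams are $\Gamma$-freeable. The maximal rectangles of $D^+$ are its star at $v$ and the maximal rectangles of $D$ other than the star at $v$. Let $B$ be a branching set of $D$ with $D\setminus b\in\cB$ for all $b\in B$. If $B$ has an edge at $v$, it is an exact hitting set of $D^+$. Otherwise $B\cup\{e\}$ is one. Deleting $e$ gives $D$. Deleting $b\in B$ gives $(D\setminus b)^+$, which lies in $\cB$ by induction on $|D|$. Now apply Theorem~\ref{thm-main}(c).
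\end{proof}

\begin{prop}\label{prop-infinite}
There are infinitely many $\Gamma$-freeable diagrams outside $\cB$ all of whose proper induced subdiagrams lie in $\cB$.
\end{prop}
\begin{proof}
Let $H$ be obtained from the rectangle $\{v_0,v_1,v_2\}\times\{w_1,w_2\}$ by attaching squares along $v_1w_1$ and $v_2w_2$. This is the skew shape $(4,4,3,3,2)/(2,1,1)$. For $k\geq1$, form $D_k$ from two copies of $H$ by joining their vertices $v_0$ with a path of length $2k$. Then $D_k$ is $\Gamma$-freeable.

Suppose $D_k$ has an exact hitting set $B$. As in Example~\ref{ex-three}, the edge of $B$ in the central rectangle of either copy touches both $\{v_1,w_1\}$ and $\{v_2,w_2\}$. So it does not contain $v_0$. The stars at the $2k+1$ vertices of the path are maximal rectangles, and they must then be hit by edges of the path. This requires a perfect matching on an odd number of vertices. Hence $D_k\notin\cB$.

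Deleting an interior vertex of the path leaves a skew shape with paths attached. Skew shapes are northwest after reflection, so this diagram lies in $\cB$ by Proposition~\ref{prop-leaf}. A minimal induced subdiagram of $D_k$ outside $\cB$ therefore contains all $2k-1$ interior vertices. As $k$ is arbitrary, the result follows.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm-main} settles which sets are branching sets for a $\Gamma$-freeable diagram, and Corollary~\ref{cor-sharp} shows that no larger class closed under induced subdiagrams has the same answer. We do not have a criterion for arbitrary diagrams. Branching sets do occur outside the $\Gamma$-freeable class, for instance when one box lies in every maximal rectangle \cite[Proposition~4.4]{Liu}. Proposition~\ref{prop-cycle}(c) shows that a general criterion needs some further condition.

The problem of describing $\cB$ intrinsically also remains open. Proposition~\ref{prop-infinite} rules out a finite list of excluded subdiagrams. Theorem~\ref{thm-np} concerns a single branching step, so it leaves open whether $\cB$ can be recognized in polynomial time.

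Finally, if a box $b$ lies in only one maximal rectangle $P$, then $M_P\cong S^{D\setminus b}$. It would be useful to have a combinatorial basis of $M_P$ in general. Such bases would play the role of standard tableaux for every $\Gamma$-freeable diagram.

\end{document}
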